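\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[A doubling proof of Dymarz's theorem]{A doubling proof of Dymarz's theorem on bijective quasi-isometries of amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dymarz proved that the inclusion of a proper finite-index subgroup in a
finitely generated amenable group is never at bounded distance from a
bijection. We prove this in a few lines from the definition of amenability:
such a bijection would put two disjoint copies of every finite set inside a
bounded neighbourhood of that set. A similar count, together with an explicit
bijection, proves her more general theorem on homomorphisms with finite kernel.
\end{abstract}

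\maketitle

\section{Statements}

Let $G$ be a finitely generated group with word metric $d(x,y)=\|x^{-1}y\|$.
Note that $d(x,xt)=\|t\|$ for all $x,t\in G$. For $S\subseteq G$ put
\[
\partial S=\{x: d(x,S)=1\},\qquad S^{+R}=\{x: d(x,S)\le R\}.
\]
As in \cite{D}, $G$ is \emph{amenable} if $\inf_S|\partial S|/|S|=0$. Here and
below, $S$ ranges over the nonempty finite subsets of $G$. Two maps
$f,\phi\colon H\to G$ are \emph{at bounded distance} if
$\sup_h d(f(h),\phi(h))<\infty$.

\begin{theorem}\label{A}
Let $H$ be a proper subgroup of a finitely generated amenable group $G$. Then
the inclusion $H\hookrightarrow G$ is not at bounded distance from any
surjection. In particular, it is not at bounded distance from a bijection.
\end{theorem}

\begin{theorem}\label{B}
Let $G$ be a finitely generated amenable group, and let $\phi\colon H\to G$ be
a homomorphism with $k=|\ker\phi|$ and $n=[G:\phi(H)]$ finite. Then $\phi$ is
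at bounded distance from
\begin{itemize}
\item[(a)] a surjection if and only if $n\le k$;
\item[(b)] an injection if and only if $k\le n$;
\item[(c)] a bijection if and only if $k=n$.
\end{itemize}
\end{theorem}

The statements about bijections are Dymarz's Theorems 3.5 and 3.6 in \cite{D}.
The first is the main theorem of that paper and the second is its general form.
We state the one-sided versions because the proofs give them at no extra cost.

\section{Proofs}

Let $b_R$ be the number of points in a ball of radius $R$ in $G$. A shortest
path from $S$ to a point outside $S$ passes through $\partial S$, so
$|S^{+R}|\le |S|+b_R|\partial S|$. Amenability therefore takes the familiar form
\begin{equation}\label{F}
\inf_S \frac{|S^{+R}|}{|S|}=1\qquad\text{for every }R\ge0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $f\colon H\to G$ is onto and moves each point by at most $r$. Pick
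$t\in G\setminus H$ and put $R=r+\|t\|$. Given $S$, let $A=f^{-1}(S)$. The sets
$A\subseteq H$ and $At\subseteq Ht$ are disjoint, each has at least $|S|$
elements, and both lie in $S^{+R}$. Thus $|S^{+R}|\ge2|S|$ for every $S$,
contradicting \eqref{F}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Choose a set $T$ of $n$ coset representatives, so that each element of $G$ is
uniquely $\ell t$ with $\ell\in\phi(H)$ and $t\in T$. Put
$\tau=\max_{t\in T}\|t\|$.

\emph{Only if.} Let $f\colon H\to G$ be within distance $r$ of $\phi$. The two
maps
\[
p,q\colon H\times T\to G,\qquad p(h,t)=\phi(h)t,\qquad q(h,t)=f(h),
\]
are within distance $R=r+\tau$ of each other. Hence
$q^{-1}(S)\subseteq p^{-1}(S^{+R})$ and $p^{-1}(S)\subseteq q^{-1}(S^{+R})$.
Every fibre of $p$ has exactly $k$ elements. If $f$ is surjective, every fibre
of $q$ has at least $n$ elements, and the first containment gives
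$n|S|\le k|S^{+R}|$. If $f$ is injective, every fibre of $q$ has at most $n$
elements, and the second gives $k|S|\le n|S^{+R}|$. By \eqref{F}, we get
$n\le k$ and $k\le n$ respectively.

\emph{If.} As $\ell$ ranges over $\phi(H)$, the $k$-element sets
$\phi^{-1}(\ell)$ partition $H$ and the $n$-element sets $\ell T$ partition
$G$. Map each $\phi^{-1}(\ell)$ to $\ell T$, surjectively if $n\le k$ and
injectively if $k\le n$. The resulting map $H\to G$ is within distance $\tau$
of $\phi$, and is surjective, injective or bijective as required.
\end{proof}

\begin{remark}
Finite generation is inessential. For an arbitrary group $G$, read ``at bounded
distance'' as ``$\{\phi(h)^{-1}f(h):h\in H\}$ is finite'', and take amenability
in F\o lner's form: $\inf_S|SB|/|S|=1$ for every nonempty finite
$B\subseteq G$. The proof of Theorem \ref{B} applies with $SB$ in place of
$S^{+R}$, where $B$ is the finite set consisting of the elements
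$p(x)^{-1}q(x)$, $x\in H\times T$, and their inverses.
\end{remark}

\section{Earlier proofs, and what is new}

Whyte \cite{W} showed that every quasi-isometry between non-amenable finitely
generated groups is at bounded distance from a bijection. Dymarz's theorems
show that this fails for amenable groups. We know of three earlier routes to
them.

\begin{enumerate}
\item \emph{Uniformly finite homology.} Dymarz \cite{D} gives two proofs of her
main theorem, the shorter one suggested by Weinberger. Both use results of
Block and Weinberger \cite{BW} to show that $[H]\ne[G]$ in $H_0^{uf}(G)$, and
then apply Whyte's criterion \cite{W}. The first proof translates a F\o lner
sequence so that a definite proportion of it avoids $H$. The second uses the
relation $[G]=n[H]$, the non-vanishing of $[H]$, and the torsion-freeness of
$H_0^{uf}(G)$. The existence of a bijection when $k=n$ comes from the harder
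direction of Whyte's criterion, which rests on a matching argument.

\item \emph{Scaling factors.} Genevois and Tessera \cite{GT} call a map $f$
quasi-$\kappa$-to-one if $\bigl|\kappa|S|-|f^{-1}(S)|\bigr|\le C|\partial S|$
for some $C$ and all $S$. In \cite[\S3]{GT} they prove that this notion behaves
well under bounded perturbation, composition and quasi-inversion, and that
$\kappa$ is unique in the amenable case. They point out that Dymarz's main
theorem follows. Indeed, the inclusion has $\kappa=1/n$, while a bijection has
$\kappa=1$.

\item \emph{Invariant means.} The following argument should be regarded as
folklore. From a F\o lner sequence one constructs, by an ultrafilter limit or
the Hahn--Banach theorem, a right-invariant finitely additive probability
measure $\mu$ on all subsets of $G$. The cosets of $H$ give $\mu(H)=1/n$. A
bijection $H\to G$ of bounded displacement is a right translation on each piece
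of a finite partition of $H$, which gives $\mu(H)=\mu(G)=1$.
\end{enumerate}

These proofs share a plan, which remains even when they are rewritten in
elementary terms. One sets up a notion of size for infinite sets (a homology
class, a density along F\o lner sets, or a mean), proves that it is invariant
under bounded displacement, and then estimates the size of $H$.

What is new here is a proof that skips this plan. We never ask how much of a
F\o lner set lies in $H$. We pull the set back by the hypothetical bijection
instead. The preimage lies \emph{entirely} in $H$, so it is automatically
disjoint from its translate by any one element outside $H$. The main theorem
thus reduces to a single containment of finite sets,
\[
f^{-1}(S)\ \sqcup\ f^{-1}(S)\,t\ \subseteq\ S^{+R},
\]
in which the index does not appear. The general theorem needs one containment
for each inequality, and its bijection is written down directly. No result
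beyond the definition of amenability is used.

The ingredients are classical. The inequality $|S^{+R}|\ge2|S|$ is Gromov's
doubling condition, a standard form of non-amenability; see \cite{CGH}. Products
with a finite set and partitions into blocks of equal size, which we use for
Theorem \ref{B}, also appear in the characterisation of rational scaling
factors in \cite[\S4]{GT}.

\end{document}
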